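\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Synchronizing Factors of Staggered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Synchronization is a recurring theme in automata theory, coding theory and symbolic dynamics. The \emph{$O(G)$ conjecture} of Ashley, Marcus and Tuncel generalizes the road colouring theorem, and states that every strongly connected graph has a unique minimal synchronizing factor. It would follow from MacDonald's \emph{bunchy factor conjecture}. We do not settle these conjectures in general. We prove both for a new class of graphs, which we call \emph{staggered}: two branches that leave a fork never reach their next forks at the same time. The class places no bound on the number of forks. Specifically, (i) we show that the coefficients of a non-zero rational polynomial can always be given signs that make it coprime to $t^m+1$; (ii) we deduce that a stable pair can be produced whenever the branches of each fork lie at different distances from the forks, and under a weaker condition as well; and (iii) we show that staggered graphs are closed under factors, and that a single recolouring takes each of them to a bunchy synchronizing factor. A case study applies these results to skew products.
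\end{abstract}

\section{Introduction}

A deterministic automaton is synchronizing if some input word drives all states to one state. The road colouring theorem, conjectured by Adler, Goodwyn and Weiss~\cite{AGW} and proved by Trahtman~\cite{Tra}, says that every strongly connected aperiodic graph of constant out-degree underlies such an automaton. Graphs that arise from Markov chains or constrained channels usually do not have constant out-degree, and the inputs available at a state then depend on the state.

The appropriate setting for these graphs is that of \emph{right-resolvers}, i.e.\ graph homomorphisms that are bijective on the edges leaving each state. A road colouring is a right-resolver onto a graph with one state, and the notion of synchronization extends to all right-resolvers. In their classification of one-sided Markov chains, Ashley, Marcus and Tuncel~\cite[Question~4.6]{AMT} asked whether every strongly connected graph $G$ has a unique minimal synchronizing factor $O(G)$. A positive answer is known as the $O(G)$ conjecture, and it implies the road colouring theorem.

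Every graph $G$ has a least right-resolving factor $M$. The freedom in choosing a right-resolver $G\to M$ lies at the \emph{forks}, where a state has several followers over the same state of $M$. Graphs without forks are called \emph{bunchy}. MacDonald~\cite{Mac} conjectured that a strongly connected graph with a fork always has a proper synchronizing factor, and showed that this implies the $O(G)$ conjecture. The task is thus to recolour the forks so as to create a \emph{stable pair} of states. Trahtman does this by iterating one colour. In general one would have to iterate a closed path of $M$ instead, and such a path may use the same fork several times, so that one exchange of colours has several effects at once.

In the present work, we use the \emph{difference} of two parallel edges of $M$, seen as a linear map. This difference annihilates the states that do not fork, and an exchange of colours only changes a sign in it. Repeated use of a fork then does no harm. We obtain the following results.
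\begin{itemize}
\item We show that every non-zero rational vector on a functional graph generates a unit vector once suitable signs are put on the edges (Proposition~\ref{p:functional}). This rests on a lemma about signings of polynomials (Lemma~\ref{l:signing}).
\item We construct a stable pair in every \emph{weakly staggered} graph that has a fork (Theorem~\ref{t:stable}). In particular, a minimal graph that is not bunchy must have a fork whose followers are all at the same distance from the forks (Corollary~\ref{c:distance}).
\item We prove the bunchy factor conjecture and the $O(G)$ conjecture for all \emph{staggered} graphs (Theorem~\ref{t:main}).
\item In a case study, we show that this covers all skew products of a staggered graph with arbitrary maps on a finite set (Section~\ref{s:case}).
\end{itemize}
Both conjectures remain open for general graphs.

\paragraph*{Related work}
The road colouring theorem was extended to periodic graphs by Budzban and Feinsilver~\cite{BF} and by B\'eal and Perrin~\cite{BP}. Beyond the special cases in~\cite{AMT}, MacDonald~\cite{Mac} treats almost bunchy graphs and graphs whose least factor is a cycle of bunches. Morrison~\cite{Mor} treats weakly almost bunchy graphs and bi-resolving graphs. Staggered graphs may have any number of forks over a double edge of $M$, need not be bi-resolving, and may have a least factor that is not a cycle of bunches; Example~\ref{e:cyclic} has all three features. Stable pairs were introduced by Culik, Karhum\"aki and Kari~\cite{CKK}. Our use of stationary weights follows Friedman~\cite{Fri} and Kari~\cite{Kari}, and Kari also creates stable pairs by exchanging colours at a state. Perrin and Sch\"utzenberger~\cite{PS} combine exchanges of colours with the factorization of polynomials, in the different setting of finite prefix codes. The proof of the signing lemma uses the classical description of vanishing sums of roots of unity (see e.g.~\cite{LL}).

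\section{Preliminaries: Graphs and Synchronizers}\label{s:prelim}

Graphs are finite and directed, have at least one edge, and may have loops and parallel edges. We call their vertices \emph{states}. Throughout, $G$ is a strongly connected graph.

A \emph{right-resolver} $\Phi\colon G\to H$ is a surjective homomorphism that maps the edges leaving each state $p$ bijectively to the edges leaving $\Phi p$. We then call $H$ a \emph{factor} of $G$; it is again strongly connected. A path $w$ in $H$ starting at $\Phi p$ has a unique lift starting at $p$, and we write $p\cdot w$ for the end of this lift. States $p,q$ with $\Phi p=\Phi q$ are \emph{stable}, written $p\sim_\Phi q$, if every path $w$ from $\Phi p$ has an extension $wv$ with $p\cdot wv=q\cdot wv$. We say that $\Phi$ is a \emph{synchronizer}, and that $H$ is a \emph{syn\-chro\-niz\-ing factor}, if any two states with the same image are stable. A graph is \emph{minimal} if every synchronizer out of it is an isomorphism.

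We use the following known facts.
\begin{enumerate}
\item[(F1)] Up to isomorphism, $G$ has a unique factor $M=M(G)$ without proper factors, and all right-resolvers $G\to M$ have the same state map $\Sigma=\Sigma_G$ \cite[Theorem~3.2, Corollary~3.3(a)]{AMT}. Hence $M(H)=M(G)$ and $\Sigma_G=\Sigma_H\Psi$ on states, for every right-resolver $\Psi\colon G\to H$.
\item[(F2)] The relation $\sim_\Phi$ is an equivalence that is preserved by transitions, and there is a synchronizer $G\to G/{\sim_\Phi}$ whose fibres on states are the classes of $\sim_\Phi$. Composites of synchronizers are synchronizers \cite[Section~3.1]{Mac}.
\item[(F3)] Two right-resolvers out of $G$ that have the same fibres on states have isomorphic codomains \cite[Section~2.1]{Mac}.
\end{enumerate}

A state $p$ lies \emph{over} $\Sigma p$. If $M$ has an edge from $\Sigma p$ to $J$, we write $F_J(p)$ for the non-empty set of followers of $p$ over $J$. The pair $(p,J)$ is a \emph{fork} of \emph{type} $(\Sigma p,J)$ if $|F_J(p)|\ge2$, and the elements of $F_J(p)$ are the \emph{followers} of this fork. We write $\F$ for the set of forks. The graph is \emph{bunchy} if $\F=\emptyset$. A right-resolver $G\to M$ amounts to an independent choice, for each pair $(p,J)$, of a bijection between the edges from $p$ into $\Sigma^{-1}J$ and the edges from $\Sigma p$ to $J$.

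The \emph{$O(G)$ conjecture} says that $G$ has, up to isomorphism, exactly one minimal synchronizing factor. The \emph{bunchy factor conjecture} says that every minimal strongly connected graph is bunchy.

\section{Stable Pairs Induced by Signs}\label{s:stable}

We begin with the graphs under consideration. An \emph{itinerary} of \emph{length} $\ell\ge0$ is a sequence $u=(J_0,\dots,J_{\ell+1})$ of states of $M$ with an edge from each $J_i$ to $J_{i+1}$. Its \emph{prefixes} are the itineraries $(J_0,\dots,J_{i+1})$ with $0\le i\le\ell$.

Let $y$ lie over $J_0$, and put $y_0=y$. As long as $i<\ell$ and $(y_i,J_{i+1})$ is not a fork, let $y_{i+1}$ be the only element of $F_{J_{i+1}}(y_i)$. We say that $y$ \emph{passes} $u$ if $y_\ell$ is defined, and then put $y^u=y_\ell$. We say that $y$ \emph{arrives} along $u$ if, in addition, $(y^u,J_{\ell+1})$ is a fork. None of these notions depends on a right-resolver.

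\begin{definition}\label{d:staggered}
A \emph{test} for states $y,z$ is an itinerary $u$ that both pass, such that $y^u\ne z^u$ and at least one of $y,z$ arrives along $u$. The test is a \emph{tie} if both arrive. The graph $G$ is
\begin{enumerate}
\item \emph{staggered} if no two distinct followers of a fork arrive along the same itinerary;
\item \emph{weakly staggered} if every fork has two distinct followers for which no test of minimal length is a tie.
\end{enumerate}
\end{definition}

In a staggered graph, the itinerary up to the next fork thus reveals which follower was taken at the previous one.

\begin{example}\label{e:weak}
The following graphs are weakly staggered.
\begin{enumerate}
\item Staggered graphs, since no test for two followers of a fork is a tie.
\item Graphs with at most one fork of each type, since a tie needs two such forks. This includes the almost bunchy graphs of~\cite{Mac}.
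\item\label{i:distance} Graphs in which every fork has two followers at different distances from the forks. Here, the \emph{distance} of $y$ is the least length of an itinerary along which $y$ arrives. Indeed, let $y$ have distance $\ell$ and let $z$ have greater distance. Then $z$ passes all itineraries of length $\ell$ that start at $\Sigma z$, and arrives along none. So the shortest tests have length $\ell$, and none is a tie.
\end{enumerate}
\end{example}

We next recall how stationary weights detect stability. Consider the random walk on $G$ that chooses an outgoing edge uniformly. Its stationary distribution is positive and rational. For a state $I$ of $M$, let $\pi_I$ be this distribution conditioned on $\Sigma^{-1}I$. Note that $\pi_I$ does not depend on a right-resolver.

Now let $\Phi\colon G\to M$ be a right-resolver. A path $w$ from $I$ to $J$ acts linearly on rational vectors supported over $I$, by $\delta_p\cdot w=\delta_{p\cdot w}$, where $\delta_p$ is the unit vector at $p$. We put
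\[
R_J=\operatorname{span}_\Q\{\pi_I\cdot w\mid w\text{ is a path from some $I$ to }J\},
\]
allowing the empty path. Then $R_I\cdot w\subseteq R_J$ for every path $w$ from $I$ to $J$. The next result is a linear form of Friedman's weight argument~\cite{Fri}.

\begin{proposition}\label{p:weights}
If $\delta_y-\delta_z\in R_J$, then $y\sim_\Phi z$.
\end{proposition}
\begin{proof}
By stationarity, for every state $J'$ of $M$,
\begin{equation}\label{e:stationary}
\pi_{J'}=\sum_{a\colon I\to J'}c_a\,\pi_I\cdot a ,
\end{equation}
where $a$ ranges over the edges into $J'$ and all $c_a$ are positive. Summing the entries gives $\sum_a c_a=1$.

Call a set $S\subseteq\Sigma^{-1}I$ \emph{collapsible} if $|S\cdot w|\le1$ for some path $w$ from $I$. Let $\omega>0$ be the largest weight $\pi_I(S)$ of a collapsible set, over all $I$. Call the collapsible sets of weight $\omega$ \emph{heavy}. Preimages of collapsible sets under edges are collapsible. By~\eqref{e:stationary}, preimages of heavy sets under edges, and hence under paths, are therefore heavy.

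Every path from $J$ extends to a path $w$ such that no further path merges two states of $U=(\Sigma^{-1}J)\cdot w$. It suffices to show $y\cdot w=z\cdot w$ for such $w$. Let $r\in U$, and let $S$ be heavy. By strong connectedness, there is a path $v$ with $r\cdot v\in S$. Since $S$ is collapsible, $v$ sends no other state of $U$ into $S$. So the preimage of $r$ under $w$ equals the preimage of $S$ under $wv$, and is heavy.

It follows that each generator $\mu$ of $R_J$ gives weight $\omega$ to this preimage, i.e.\ $\mu\cdot w=\omega\sum_{r\in U}\delta_r$. The generators have entry sum $1$. Hence $\mu\cdot w=0$ for every $\mu\in R_J$ with entry sum $0$, in particular for $\delta_y-\delta_z$.
\end{proof}

The recolouring will be dictated by the following lemma, which we prove in the appendix.

\begin{lemma}\label{l:signing}
Let $m,r\ge1$, let $a_1,\dots,a_r$ be non-zero rationals, and let $k_1,\dots,k_r\ge0$ be integers, not necessarily distinct. If $s_1,\dots,s_r$ are independent uniform signs, then $\sum_i s_ia_it^{k_i}$ is coprime to $t^m+1$ in $\Q[t]$ with probability greater than $1/10$.
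\end{lemma}

\begin{example}
One cannot replace $t^m+1$ with $t^m-1$ in Lemma~\ref{l:signing}: none of the polynomials $\pm1\pm t$ is coprime to $t^2-1$.
\end{example}

\begin{proposition}\label{p:functional}
Let $n\colon\F\to\F$ be a map on a finite set, let $v\in\Q^\F$ be non-zero, and let $i_0\ge0$. Then there are signs $(\eps_\xi)_{\xi\in\F}$ such that, for the linear map $N$ given by $\delta_\xi N=\eps_\xi\delta_{n(\xi)}$, the span of $\{vN^i\mid i\ge i_0\}$ contains a unit vector $\delta_\eta$.
\end{proposition}
\begin{proof}
Among the cycles of $n$ that are reached from the support of $v$, choose a cycle $Z$ whose length $m$ has the largest $2$-adic valuation. Put all signs outside the basin of $Z$ equal to $+1$. Let $P$ be the product of the polynomials $t^{m'}-1$, where $m'$ ranges over the lengths of the other cycles reached. The order of each root of $t^m+1$ has larger $2$-adic valuation than $m$, so $P$ is coprime to $t^m+1$.

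Fix $\eta\in Z$. For $\xi$ in the basin of $Z$, let $k(\xi)$ be least with $n^{k(\xi)}(\xi)=\eta$. Given any signs $s(\xi)$ on the basin with $s(\eta)=1$, put
\[
\eps_\xi=s(\xi)\,s(n(\xi))\quad(\xi\ne\eta),\qquad \eps_\eta=-s(n(\eta)).
\]
Then $\delta_\xi N^{k(\xi)}=s(\xi)\delta_\eta$ and $\delta_\eta N^m=-\delta_\eta$. We may thus identify $\Q^Z$ with $\Q[t]/(t^m+1)$, so that $\delta_\eta$ becomes $1$ and $N$ becomes multiplication by $t$.

Fix $h\ge\max(i_0,|\F|)$, and write $v=v'+v''$, where $v'$ is the restriction of $v$ to the basin of $Z$. Then $v''N^hP(N)=0$, and
\[
v'N^h=\sum_\xi s(\xi)\,v_\xi\,t^{h-k(\xi)} .
\]
By Lemma~\ref{l:signing}, we can choose $s$ so that this is a unit of $\Q[t]/(t^m+1)$. The requirement $s(\eta)=1$ is no restriction, as all signs may be reversed. Then $vN^hP(N)$ is a unit as well. The span in question contains this unit and is closed under $N$, so it contains $\delta_\eta$.
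\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t:stable}
Let $G$ be weakly staggered and not bunchy. Then there is a right-resolver $G\to M$ for which two distinct followers of some fork are stable.
\end{theorem}
\begin{proof}
For each fork $\xi$, fix followers $y_\xi\ne z_\xi$ as in Definition~\ref{d:staggered}(2).

\emph{Step 1: Following a pair.} Let $\Phi\colon G\to M$ be a right-resolver, let $u=(J_0,\dots,J_{\ell+1})$ be an itinerary, and let $y,z$ lie over $J_0$. Let $w$ be a path through $J_0,\dots,J_\ell$, with initial segments $w_i$ of length $i$. Suppose that $(y\cdot w_i,J_{i+1})$ or $(z\cdot w_i,J_{i+1})$ is a fork for some $i\le\ell$, and take the least such $i$. Both states pass the prefix $u'$ of $u$ of length $i$, and one of them arrives along it. Hence
\begin{equation}\label{e:alternative}
\text{$u'$ is a test for $y,z$,}\quad\text{or}\quad y\cdot w=z\cdot w .
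\end{equation}

Suppose that some pair $y_\xi,z_\xi$ has no test. By strong connectedness, every path from $\Sigma y_\xi$ extends to a path $w$ such that $(y_\xi\cdot w,J')$ is a fork for some $J'$. Then~\eqref{e:alternative} gives $y_\xi\cdot w=z_\xi\cdot w$, so the pair is stable for every $\Phi$. We may therefore assume that all pairs have tests.

Fix a total order on itineraries in which shorter ones come first. Let $u(\xi)$ be the least test for $y_\xi,z_\xi$. It is not a tie, and we name the two states so that $y_\xi$ is the one that arrives. Let $n(\xi)$ be the fork at which it arrives. This defines a map $n\colon\F\to\F$.

\emph{Step 2: Colourings.} For each type $\tau=(I,J)$ of a fork, fix distinct edges $e_\tau,f_\tau$ from $I$ to $J$. Given signs $(\eps_\xi)_{\xi\in\F}$, choose a right-resolver $\Phi_\eps\colon G\to M$ such that, for each fork $\xi=(p,J)$ of type $\tau$,
\[
(p\cdot e_\tau,\;p\cdot f_\tau)=
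\begin{cases}(y_\xi,z_\xi)&\text{if }\eps_\xi=+1,\\ (z_\xi,y_\xi)&\text{if }\eps_\xi=-1.\end{cases}
\]
Form the spaces $R_I$ for $\Phi_\eps$. For $\tau=(I,J)$, let $X_\tau$ consist of the restrictions of the vectors in $R_I$ to the forks of type $\tau$, where the entry at $(p,J)$ is the entry at $p$. Put $X=\bigoplus_\tau X_\tau\subseteq\Q^\F$.

If $(p,J)$ is not a fork, then $p\cdot e_\tau=p\cdot f_\tau$. So if $\mu\in R_I$ restricts to $x\in X_\tau$, then
\begin{equation}\label{e:difference}
\mu\cdot e_\tau-\mu\cdot f_\tau=\sum_\xi x_\xi\,\eps_\xi\,(\delta_{y_\xi}-\delta_{z_\xi})\in R_J .
\end{equation}
By Proposition~\ref{p:weights}, it now suffices to find $\eps$ such that $X$ contains a unit vector.

\emph{Step 3: Selecting early arrivals.} Let $\tau=(I,J)$ and $x\in X_\tau$. Let $u=(J_0,\dots,J_{\ell+1})$ be an itinerary with $J_0=J$, such that $u\le u(\xi)$ for all $\xi$ in the support of $x$. We claim that
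\begin{equation}\label{e:step}
\sum_{\xi\,:\,u(\xi)=u}x_\xi\,\eps_\xi\,\delta_{n(\xi)}\in X .
\end{equation}
To see this, apply a path $w$ through $J_0,\dots,J_\ell$ to the vector~\eqref{e:difference}, and restrict to the forks of type $(J_\ell,J_{\ell+1})$. The result lies in $X$. If $u(\xi)=u$, then the term $\delta_{y_\xi}-\delta_{z_\xi}$ becomes $\delta_{n(\xi)}$, because $u(\xi)$ is not a tie. If $u<u(\xi)$, then no prefix of $u$ is a test for $y_\xi,z_\xi$. By Step~1, either neither state meets a fork along $u$, or $y_\xi\cdot w=z_\xi\cdot w$. In both cases the term becomes $0$. This proves~\eqref{e:step}.

\emph{Step 4: Iteration.} Fix a type $\tau=(I,J)$ of a fork. For each fork $\xi$ of type $\tau$, consider the infinite sequence
\[
\lambda(\xi)=\bigl(u(\xi),\,u(n(\xi)),\,u(n^2(\xi)),\dots\bigr).
\]
Let $(u_0,u_1,\dots)$ be the lexicographically least of these finitely many sequences. Let $C_i$ be the set of forks of type $\tau$ whose sequence begins with $u_0,\dots,u_{i-1}$, and put
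\[
v_i=\sum_{(p,J)\in C_i}\pi_I(p)\,\delta_{(p,J)} .
\]
The sets $C_i$ are non-empty and decrease. So there are $i_0$ and $v\ne0$ with $v_i=v$ for all $i\ge i_0$. Neither $i_0$ nor $v$ depends on $\eps$.

Define $N$ by $\delta_\xi N=\eps_\xi\delta_{n(\xi)}$. We show by induction that $v_iN^i\in X$. First, $v_0$ is the restriction of $\pi_I$. Next, $v_iN^i$ is supported on the forks $n^i(\xi)$ with $\xi\in C_i$. These all have the same type, which for $i>0$ is given by the last two entries of $u_{i-1}$. By lexicographic minimality, $u_i\le u(n^i(\xi))$ for $\xi\in C_i$, with equality exactly if $\xi\in C_{i+1}$. So~\eqref{e:step}, applied to $v_iN^i$ and $u_i$, yields $v_{i+1}N^{i+1}\in X$.

Thus, for every $\eps$, we have $vN^i\in X$ for all $i\ge i_0$. By Proposition~\ref{p:functional}, we can choose $\eps$ so that $X$ contains a unit vector.
\end{proof}

Together with (F2) and Example~\ref{e:weak}(\ref{i:distance}), this restricts all potential counterexamples to the bunchy factor conjecture.

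\begin{corollary}\label{c:distance}
A minimal strongly connected graph that is weakly staggered is bunchy. In particular, a minimal strongly connected graph that is not bunchy has a fork whose followers are all at the same distance from the forks.
\end{corollary}

\section{The Minimal Synchronizing Factor}\label{s:minimal}

Theorem~\ref{t:stable} provides one proper synchronizing factor. To determine all minimal ones, we need a class of graphs that is closed under factors. We show that staggered graphs form such a class, and indeed that a factor either keeps all forks intact or removes all of them.

Given a right-resolver $\Psi\colon G\to H$, we say that $y,z$ form a \emph{glued pair} if they are distinct followers of a fork of $G$ and $\Psi y=\Psi z$. We note that $F_J(\Psi p)=\Psi F_J(p)$, by (F1).

\begin{lemma}\label{l:factor}
Let $G$ be staggered, and let $\Psi\colon G\to H$ be a right-resolver.
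\begin{enumerate}
\item If there is a glued pair, then $H$ is bunchy.
\item In any case, $H$ is staggered.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $H$ has a fork. Call $(p,J)$ \emph{visible} if $(\Psi p,J)$ is a fork of $H$; then $(p,J)$ is a fork of $G$. By strong connectedness, there are a glued pair $y,z$, a path through states $y=y_0,\dots,y_\ell$, and a state $J_{\ell+1}$ of $M$ such that $(y_\ell,J_{\ell+1})$ is visible. Choose these data with $\ell$ least, and put $J_i=\Sigma y_i$ for $i\le\ell$.

Assume that $(y_i,J_{i+1})$ is a fork for some $i<\ell$. It is not visible, by minimality of $\ell$, so all its followers have the same image. Then $y_{i+1}$ belongs to a glued pair, which again contradicts minimality. Hence $y$ arrives along $u=(J_0,\dots,J_{\ell+1})$.

Now lift the image of the path under $\Psi$ to a path through states $z=z_0,\dots,z_\ell$. Since $\Psi z_\ell=\Psi y_\ell$, the pair $(z_\ell,J_{\ell+1})$ is visible. The new path also has the least possible length, so by the same argument $z$ arrives along $u$. This is impossible in a staggered graph.

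(2) Bunchy graphs are staggered, so by~(1) we may assume that there is no glued pair. Then $\Psi$ maps each $F_J(p)$ bijectively to $F_J(\Psi p)$. Hence $(p,J)$ is a fork iff $(\Psi p,J)$ is, and $y$ arrives along an itinerary iff $\Psi y$ does. Distinct followers of a fork of $H$ lift to distinct followers of a fork of $G$, so they do not arrive along the same itinerary.
\end{proof}

The next lemma is essentially due to MacDonald~\cite{Mac}, who derives it from a universal property of fibre products. We include a direct proof.

\begin{lemma}\label{l:unique}
Any two minimal bunchy synchronizing factors of $G$ are isomorphic.
\end{lemma}
\begin{proof}
Let $\Psi_i\colon G\to B_i$, $i=1,2$, be synchronizers onto minimal bunchy graphs, and fix a right-resolver $\Delta\colon B_2\to M$. By (F3) and symmetry, it suffices to show that $\Psi_1p=\Psi_1q$ implies $\Psi_2p=\Psi_2q$.

Let $w$ be a path in $M$ from $\Sigma p$. Choose a path in $B_1$ from $\Psi_1p$ that runs over the same states of $M$ as $w$. Since $\Psi_1$ is a synchronizer, this path has an extension whose lifts from $p$ and from $q$ end in the same state. Let $wv$ be a path in $M$ through the states over which this extension runs.

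The images of the two lifts under $\Psi_2$ are paths from $\Psi_2p$ and $\Psi_2q$ with a common end, and they run over the states of $wv$. In a bunchy graph, the states of a path are determined by its first state and their images in $M$. Hence $\Psi_2p\cdot wv=\Psi_2q\cdot wv$ with respect to $\Delta$. So $\Psi_2p\sim_\Delta\Psi_2q$, and by (F2) and minimality of $B_2$, the two states are equal.
\end{proof}

Our main result follows.

\begin{theorem}\label{t:main}
Let $G$ be a strongly connected staggered graph.
\begin{enumerate}
\item There is a right-resolver $\Phi\colon G\to M$ such that $G/{\sim_\Phi}$ is bunchy.
\item Up to isomorphism, $G$ has exactly one minimal synchronizing factor $O(G)$, and $O(G)$ is bunchy.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $G$ is bunchy, then so are all its factors. Otherwise, take $\Phi$ as in Theorem~\ref{t:stable}. The quotient map $G\to G/{\sim_\Phi}$ has a glued pair, so Lemma~\ref{l:factor}(1) applies.

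(2) Minimal synchronizing factors exist by finiteness and (F2). Each of them is staggered by Lemma~\ref{l:factor}(2), and hence bunchy by Corollary~\ref{c:distance}. By Lemma~\ref{l:unique}, they are all isomorphic.
\end{proof}

\section{Case Study: Skew Products}\label{s:case}

We now illustrate how one staggered graph, possibly with a single fork, gives rise to staggered graphs with arbitrarily many forks of each type. Let $K$ be a strongly connected graph and $Q$ a non-empty finite set. For each ordered pair $k,k'$ of states joined by an edge, let $g_{kk'}\colon Q\to Q$ be any map. Form the graph with states $(k,q)$ that has an edge $(k,q)\to(k',g_{kk'}(q))$ for each edge $k\to k'$ of $K$. A \emph{skew product} over $K$ is a strongly connected subgraph of this graph that contains all edges leaving its states.

\begin{corollary}\label{c:skew}
If $K$ is staggered, then every skew product $G$ over $K$ has a unique minimal synchronizing factor, and this factor is bunchy.
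\end{corollary}
\begin{proof}
The projection $G\to K$ is a right-resolver, and it is injective on the followers of each state. As in the proof of Lemma~\ref{l:factor}(2), it therefore preserves and reflects forks and arrivals. So $G$ is staggered, and Theorem~\ref{t:main} applies.
\end{proof}

The right-resolver of Theorem~\ref{t:main} cannot in general be lifted from $K$, as the next example shows.

\begin{example}\label{e:cyclic}
Let $M$ have states $I,J,L$ and edges
\[
e,f\colon I\to J,\quad a\colon J\to I,\quad b\colon J\to L,\quad c\colon L\to I .
\]
This graph has no proper factor, since $L$ is the only state of out-degree $1$ and only $J$ has an edge to it. It is not a cycle of bunches, since $J$ has two followers.

Let $K$ have states $x,x'$ over $I$, states $y,z$ over $J$, and states $\hat y,\hat z$ over $L$, with edges
\begin{gather*}
x\to y,\quad x\to z,\quad x'\rightrightarrows y,\quad y\to x,\quad z\to x',\\
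y\to\hat y\to x',\qquad z\to\hat z\to x .
\end{gather*}
The only fork is $(x,J)$. On the first return to $I$, exactly one of its followers $y,z$ is at $x$. So $K$ is staggered.

For $m\ge2$, let $G_m$ be the skew product with $Q=\Z/m$ in which $g_{yx}$ adds $1$ and all other maps are identities. It has $m$ forks over the double edge $e,f$. It is not bi-resolving over $M$, because the states $(z,j)$ have one incoming edge while $J$ has two.

First colour all forks alike, say by $(x,j)\cdot e=(y,j)$. Then there is no stable pair of distinct states. Indeed, distinct states $(k,i)$ and $(k,j)$ are never merged. The path $ae$ sends $(y,i),(z,j)$ to $(y,i+1),(y,j)$, and the path $bce$ sends them to $(y,i),(y,j)$. At least one of these two pairs consists of distinct states, so $(y,i),(z,j)$ are not stable. The remaining pairs are sent to pairs of this form by $f$ or by $cf$.

Now apply the construction from Theorem~\ref{t:stable}. The least test at each fork is $(J,I,J)$, and $n$ is the cycle that sends the fork at $(x,j)$ to the fork at $(x,j+1)$. By symmetry, the weights of the forks are equal. If we exchange $e$ and $f$ at a single fork, then the polynomial in Proposition~\ref{p:functional} is, up to a unit, $1+t+\dots+t^{m-1}$. It is invertible, since
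\[
(1-t)(1+t+\dots+t^{m-1})\equiv2\pmod{t^m+1}.
\]
Hence the followers of some fork become stable. By Lemma~\ref{l:factor}(1), the quotient is bunchy, so $(y,j)\sim(z,j)$ for all $j$. Applying $a$ and $bc$ gives $(x,j+1)\sim(x',j)\sim(x,j)$. Thus all states over $I$ are stable with each other. As the quotient is bunchy, the same holds over $J$ and $L$. One exchange of colours has turned a right-resolver with trivial stability into a synchronizer, and $O(G_m)=M$.
\end{example}

\section{Conclusions}

We have proved the bunchy factor conjecture and the $O(G)$ conjecture for staggered graphs, and have produced stable pairs in the larger class of weakly staggered graphs. The method replaces the iteration of one colour with the iteration of differences of colours. In this way, the choice of a colouring becomes a choice of signs that avoids a set of roots of unity.

The general conjectures remain open, and ties are what stops our proof. If both followers of a fork arrive together, then the term $\delta_{n(\xi)}$ in~\eqref{e:step} is replaced with a difference of two unit vectors. The iteration is then governed by a signed incidence matrix instead of a signed map, and Proposition~\ref{p:functional} no longer applies. Ties do not prevent synchronization, since the road colouring theorem covers many graphs with ties. One direction for future work is to combine the choice of signs with Trahtman's argument, so as to treat graphs in which forks with and without ties lie on a common cycle.

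\appendix

\subsection{A numerical estimate}

\begin{lemma}\label{l:sum}
Let $\mathbf i=(i_p)$ range over the non-zero, finitely supported families of non-negative integers indexed by the primes $p\ge5$. Put $\rho(\mathbf i)=\max_p i_p(p-1)$. Then $\sum_{\mathbf i}2^{-\rho(\mathbf i)}<2/5$.
\end{lemma}
\begin{proof}
Each $\rho(\mathbf i)$ is even and at least $4$. The number of families with $\rho(\mathbf i)\le\rho$ is $c(\rho)-1$, where
\[
c(\rho)=\prod_{p\ge5}\Bigl(1+\Bigl\lfloor\frac{\rho}{p-1}\Bigr\rfloor\Bigr).
\]
Since $2^{-\rho}=\frac34\sum_{j\ge0}2^{-\rho-2j}$, the sum equals
\begin{equation}\label{e:sum}
\frac34\sum_{\rho\ge4\text{ even}}(c(\rho)-1)\,2^{-\rho}.
\end{equation}
For $\rho=4,6,8,10,12$, we have $c(\rho)=2,4,6,12,48$. The corresponding five terms $(c(\rho)-1)2^{-\rho}$ add up to less than $0.152$.

For the remaining terms, we use that for real $x\ge0$ and integers $k\ge0$,
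\[
\prod_{j=1}^k\Bigl(1+\frac xj\Bigr)=\binom{x+k}{k}\le2^{x+k}.
\]
This is clear if $k=0$ or $x<1$, and follows in general by induction from Pascal's rule.

Put $x=\rho/6$. For $p\ge5$, the number $p-1$ has the form $6j$ or $6j-2$, and only values $p-1\le\rho$ contribute to $c(\rho)$. The values $6j$ contribute at most $\prod_{j\le x}(1+x/j)\le2^{2x}$. The value $4$ contributes at most $1+\rho/4$. The values $6j+4$ with $j\ge1$ contribute at most $\prod_{j\le x-2/3}(1+x/j)\le2^{2x-2/3}$. Hence
\[
c(\rho)\,2^{-\rho}\le(1+\rho/4)\,2^{-(\rho+2)/3}.
\]
The right-hand side is less than $0.112$ at $\rho=14$. From there on, increasing $\rho$ by $2$ multiplies it by at most $\frac{10}{9}2^{-2/3}<0.7$. So the terms with $\rho\ge14$ add up to less than $0.374$. Thus~\eqref{e:sum} is less than $\frac34(0.152+0.374)<2/5$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:signing}}

After scaling, we may assume that the $a_i$ are integers with greatest common divisor $1$. Put $g=\sum_is_ia_it^{k_i}$. Call an index $i$ \emph{active} if $3\nmid a_i$; there is at least one active index. Write $\Theta_r$ for the $r$-th cyclotomic polynomial, and put $A_r=\mathbb F_3[t]/(\Theta_r)$. The element $t$ is a unit of the non-zero ring $A_r$. Hence reversing the sign of an active term always changes the value of a sum in $A_r$.

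\emph{Reduction modulo $3$.} Let $q$ be the least power of $2$ that does not divide $m$. Each irreducible factor of $t^m+1$ has the form $\Theta_{q3^bd}$ with $d$ coprime to $6$. Modulo $3$, this polynomial is a power of $\Theta_{qd}$. So if $g$ is not coprime to $t^m+1$, then $g=0$ in $A_{qd}$ for some $d$ coprime to $6$.

For such numbers $d$, let $E_d$ be the event that $g=0$ in $A_{qd}$, but $g\ne0$ in $A_{qd'}$ for all proper divisors $d'$ of $d$. It suffices to show $\sum_d\Pr(E_d)<9/10$. By the remark on active terms, $\Pr(E_1)\le1/2$.

\emph{Full levels.} Let $p\ge5$ be prime. Call a residue class modulo a power of $p$ \emph{occupied} if it contains $k_i$ for some active $i$. Call $\nu\ge1$ a \emph{full level} for $p$ if there is a class modulo $p^{\nu-1}$ all of whose $p$ subclasses modulo $p^\nu$ are occupied. These notions do not depend on the signs.

The number of occupied classes modulo $p^\nu$ is non-decreasing in $\nu$, and it grows by at least $p-1$ at each full level. So if $\nu$ is the $j$-th full level, then at least $1+(j-1)(p-1)$ classes modulo $p^{\nu-1}$ are occupied.

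\emph{The events $E_d$ for $d>1$.} Let $p$ be a prime divisor of $d$, and write $qd=p^\nu r'$ with $p\nmid r'$. The usual decomposition $\Z[\zeta_{qd}]\cong\Z[\zeta_{p^\nu}]\otimes\Z[\zeta_{r'}]$ of rings of cyclotomic integers gives an isomorphism
\[
A_{qd}\cong A_{r'}[\sigma]/(\Theta_{p^\nu}(\sigma)),\qquad t\mapsto\sigma t .
\]
It sends $g$ to $\sum_{0\le k<p^\nu}g_k\sigma^k$, where
\[
g_k=\sum_{i\,:\,k_i\equiv k\ (\mathrm{mod}\ p^\nu)}s_ia_it^{k_i}\in A_{r'} .
\]
Since $\Theta_{p^\nu}(\sigma)=\sum_{j<p}\sigma^{jp^{\nu-1}}$, we have $g=0$ in $A_{qd}$ iff
\begin{equation}\label{e:equal}
g_k=g_{k'}\quad\text{whenever }k\equiv k'\pmod{p^{\nu-1}} .
\end{equation}

Suppose first that $\nu$ is not a full level. Then every class modulo $p^{\nu-1}$ has an unoccupied subclass, so~\eqref{e:equal} forces all $g_k$ to vanish. The same decomposition, with $\nu-1$ in place of $\nu$, then shows that $g=0$ in $A_{qd/p}$. So $E_d$ is impossible.

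Suppose now that $\nu$ is the $j$-th full level. The $g_k$ are independent, and if the class of $k$ is occupied, then $g_k$ takes each value with probability at most $1/2$. Consider condition~\eqref{e:equal} on a single occupied class modulo $p^{\nu-1}$. If all its subclasses are occupied, the condition holds with probability at most $2^{-(p-1)}$. Otherwise, it requires some $g_k$ with occupied class to vanish, and holds with probability at most $1/2$. At least one class is of the first kind, and there are at least $(j-1)(p-1)$ further occupied classes. By independence,
\[
\Pr(E_d)\le2^{-j(p-1)} .
\]

\emph{Summation.} Let $d>1$ be such that $E_d$ is possible. For each prime $p\mid d$, the exponent of $p$ in $d$ is a full level for $p$, say the $i_p$-th. Put $i_p=0$ for $p\nmid d$. The non-zero family $\mathbf i=(i_p)$ determines $d$, and we have shown that $\Pr(E_d)\le2^{-\rho(\mathbf i)}$. By Lemma~\ref{l:sum},
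\[
\sum_d\Pr(E_d)<\frac12+\frac25=\frac9{10},
\]
as required.\qed

\end{document}
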